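\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\msd}{\mathscr{D}}
\newcommand{\msa}{\mathscr{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}

\title{A short proof of noncompactness and of the dimension threshold
for the spinorial Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

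\begin{document}
\maketitle

\begin{abstract}
Wei and Xu recently constructed, for every $m\geq20$, a smooth,
non-locally conformally flat metric on $S^m$ on which solutions of the
spinorial Yamabe equation blow up as a single bubble. They also showed
that the bound $20$ is optimal for centered radial concentration. We
give a short proof of their theorem. For a self-dual Weyl tensor on a
four-plane, the perturbed Dirac operator acts on a class of symmetric
spinors exactly as the Euclidean one plus a potential. The construction
then reduces to one explicit function of two variables. This function
comes from an eigenfunction of a hyperbolic Laplacian, which forces the
required saddle point in all dimensions at once. The same argument
gives two sequences for one metric, with energies on opposite sides of
the bubble energy.

\medskip
\noindent\textbf{Keywords.} Dirac operator, spinorial Yamabe equation,
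blow-up, self-dual Weyl tensor, dimension threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

Compactness for the Yamabe equation depends on the dimension $m$.
Outside the conformal class of the round sphere, Khuri, Marques and
Schoen derived it from the positive mass theorem for $m\leq24$ (see
\cite{KMS}). Smooth counterexamples are due to Brendle for $m\geq52$
and to Brendle and Marques for $25\leq m\leq51$ (see
\cite{Brendle,BrMa}). Their metrics contain infinitely many small
profiles, each built from an algebraic Weyl tensor and a radial
polynomial.

The spinorial counterpart, on a closed Riemannian spin manifold $(M,g)$
with Dirac operator $D_g$, is the equation
\begin{equation}\label{SY}
 D_g\psi=|\psi|_g^{2/(m-1)}\psi .
\end{equation}
Isobe and Xu solved it for certain perturbations of the round metric
(see \cite{IX}), and Isobe, Sire and Xu obtained blow-up for metrics of
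class $C^k$ (see \cite{ISX}). The smooth case was settled by Wei and Xu
\cite{WX}, whose terminology we adopt.

\begin{Def}
Solutions $\psi_j$ of \eqref{SY} for a fixed metric and spin structure
form a \textit{blow-up sequence} if $\max_M|\psi_j|_g\to\infty$. We
denote by $\co_j$ the set of maximum points of $|\psi_j|_g$. The
\textit{energy} of a solution is
$\frac1{2m}\int_M|\psi|_g^{2m/(m-1)}\,d\vol_g$, and the
\textit{bubble energy} is $E_0=\frac1{2m}(\frac m2)^m|S^m|$, where
$|S^m|$ is the volume of the unit sphere.
\end{Def}

The purpose of this paper is a simpler proof of their main result.

\begin{Thm}[{Wei--Xu \cite[Theorem~1.2]{WX}}]\label{main}
Compactness for \eqref{SY} can fail in each dimension $m\geq2$, in the
following ways.
\begin{itemize}
\item[$(1)$] If $0\leq k\leq m-1$, some closed spin $m$-manifold carries
a blow-up sequence of smooth solutions without zeros such that every
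$\co_j$ is a submanifold of codimension $k$.
\item[$(2)$] If $m\geq20$, some smooth metric on $S^m$ that is not locally
conformally flat carries a blow-up sequence of smooth solutions without
zeros, concentrating at a point as one standard bubble. Every $\co_j$
consists of one point, and the energies converge to $E_0$.
\item[$(3)$] The sequence in $(2)$ is a centered radial single-bubble
sequence, and there are no such sequences when $m\leq19$.
\end{itemize}
\end{Thm}

The class in (3) is exactly that of \cite[Theorem~6.1]{WX}. We recall it
in Definition~\ref{def:class}. As in \cite{WX}, the metric in (2) will
carry two such sequences, whose energies tend to $E_0$ from above and
from below.

The difficulty lies in (2). In \cite{WX} the bubble has a free scale,
center and unit spinor, and the reduced energy involves the inverse of
the linearized operator. Finding an extremum requires an explicit
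solution of the linearized equation, the joint Hessian in the center and
the spinor, and six polynomial inequalities checked through their
Bernstein coefficients. A stability estimate for Green kernels is then
needed to exclude zeros. We avoid all these steps as follows.

First, we choose the Weyl tensor so that the metric only stretches the
Hopf vector fields of the three-spheres in $\R^4\times\R^{m-4}$. On a
class of symmetric spinors containing all bubbles with a fixed unit
spinor and center on an axis, the Dirac operator is then exactly $D+V$.
Here $D$ is the Euclidean operator and $V$ is an explicit potential,
quadratically small in the perturbation (Lemma~\ref{lem:exact}). Only
two parameters remain, and first-order perturbation theory in $V$
suffices.

Second, since $V$ contains no derivatives, the equation can be solved in
a weighted supremum norm. The solution $u$ near a bubble $z$ satisfies
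$|u-z|\leq\frac12|z|$ by construction, so it has no zeros and is smooth.

Third, we use a local minimum of the radial factor of the energy, where
\cite{WX} uses a local maximum. An eigenvalue equation on hyperbolic
space shows that a minimum in the scale is automatically a nondegenerate
maximum along the axis (Lemma~\ref{lem:saddle}). So no Hessian has to be
computed, and the coefficients of the radial polynomial are never needed.

Several ingredients come from earlier work. The shape and placement of
the profiles follow \cite{Brendle,BrMa}, and the reduction is a version
of the perturbation method of \cite{AM,Isobe,IX}. Lemma~\ref{lem:exact}
is modeled on the calculations of Hitchin and B\"ar for homogeneous
three-spheres (see \cite{Hitchin,Bar}). Li, Tang and Zhang used a
reduction with a fixed unit spinor for radial perturbations of the
nonlinearity (see \cite{LTZ}). For scalar equations, saddle points and
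degree theory were used by Gong, Kim and Wei \cite{GKW} and by Gong, Li
and Matos \cite{GLM}. The latter paper also uses self-dual Weyl tensors
on a four-plane. Finally, the torus example for (1), the Jacobi
polynomial calculation in Lemma~\ref{lem:radial} and the testing
argument for (3) are those of \cite[Sections~4, 5.6 and~6]{WX}. We prove
them here in shortened form, and no result of \cite{WX} is assumed. That
paper also treats other Weyl tensors and further product manifolds,
which Theorem~\ref{main} does not require and which we do not discuss.

Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:ansatz} introduces the ansatz and reduces the equation
to two parameters. Parts (1), (2) and (3) of Theorem~\ref{main} are
proved in Sections~\ref{sec:torus}, \ref{sec:sphere}
and~\ref{sec:threshold}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

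We refer to \cite{LM} for spin geometry. By conformal covariance (see
\cite{Hitchin}), if $\psi$ solves \eqref{SY} for $g$, then
$\varrho^{-(m-1)/2}\psi$ solves it for $\varrho^2g$ and has the same
energy. Here the two spinor bundles are identified isometrically.

Outside Section~\ref{sec:torus} we work on $\R^m$ with $m\geq5$. Spinors
are functions with values in the complex spinor module $\mbs$. Clifford
multiplication by vectors and forms is written by juxtaposition, with
$e_i^2=-1$. We write $(\cdot,\cdot)$ for the real inner product of
vectors or spinors, and set
\[
 \inp uv=\int_{\R^m}(u,v)\,dx,\qquad p=\frac{2m}{m-1},\qquad
 p'=\frac{2m}{m+1},\qquad N(u)=|u|^{2/(m-1)}u .
\]
Let $D=\sum e_i\partial_i$. The energy space $\msd=\dot H^{1/2}$ has norm
$\|u\|=\||D|^{1/2}u\|_2$, and $\|\cdot\|_*$ is the dual norm. The Sobolev
inequality gives $\msd\subset L^p$ and $L^{p'}\subset\msd^*$. The operator
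$D:\msd\to\msd^*$ is an isometry, and its inverse $G$ is convolution with
$-|S^{m-1}|^{-1}x/|x|^m$. The rescalings
$u\mapsto b^{(m-1)/2}u(x_0+b\,\cdot)$ preserve the norms of $\msd$ and $L^p$.

A point is a removable singularity for $L^p$ solutions of $D_g\psi=v$ with
$v\in L^1$, since the gradient of a cut-off at radius $\epsilon$ has
$L^{p'}$ norm $O(\epsilon^{(m-1)/2})$. Throughout, $\eta:\R\to[0,1]$ is a
fixed smooth function, equal to $1$ on $(-\frac12,\frac12)$ and to $0$
outside $(-1,1)$.

\subsection{The Dirac operator of a perturbed metric}

Let $g=e^h$, where $h$ is a smooth field of symmetric trace-free
matrices. Then $d\vol_g=dx$. Put $B=e^{-h/2}$ and trivialize the spinor
bundle by the $g$-orthonormal frame $E_i=Be_i$, as in \cite{BG}. The
difference $A_h=D_g-D$ is symmetric for $\inp\cdot\cdot$, and
\begin{equation}\label{Ah}
\begin{aligned}
 A_h&=\sum_{i,j}(B-I)_{ij}\,e_i\partial_j+\frac12\diver B+\Theta,\\
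 \Theta&=\frac14\sum_{i,j,k\ \mathrm{distinct}}
 \bigl((\partial_{Be_i}B)e_j,(B^{-1}-I)e_k\bigr)\,e_ie_je_k .
\end{aligned}
\end{equation}
Indeed, $D_g=\sum e_i\partial_{E_i}+\frac14\sum
g(\nabla_{E_i}E_j,E_k)e_ie_je_k$ by \cite[Theorem~II.4.14]{LM}. The terms
with a repeated index add up to $\frac12\sum(\diver E_j)e_j$. The other
terms are alternating, so $\nabla_{E_i}E_j$ may be replaced there by
$\partial_{E_i}E_j$. This gives the coefficients
$((\partial_{E_i}B)e_j,B^{-1}e_k)$, and we may subtract $I$ from $B^{-1}$
because $\partial_{E_i}B$ is symmetric. Each term of \eqref{Ah} is
tensorial and can be evaluated in any Euclidean orthonormal frame.

If $h$ is supported in the unit ball and $\|h\|_{C^1}\leq1$, then
\begin{equation}\label{opnorm}
 \|A_h\|_{\msd\to\msd^*}\leq C\|h\|_{C^1}.
\end{equation}
This bound holds from $\dot H^1$ to $L^2$ by \eqref{Ah} and the Sobolev
inequality. It holds from $L^2$ to $\dot H^{-1}$ by symmetry, and
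\eqref{opnorm} follows by interpolation.

\subsection{Standard bubbles}

For $\lambda>0$, $\xi\in\R^m$ and $\gamma\in\mbs$, put
\[
 K_{\lambda,\xi}(x)=\frac{\lambda}{\lambda^2+|x-\xi|^2},\qquad
 z_{\lambda,\xi,\gamma}(x)=
 \frac{(m\lambda)^{(m-1)/2}}{(\lambda^2+|x-\xi|^2)^{m/2}}
 \bigl(\lambda-(x-\xi)\bigr)\gamma .
\]
The spinors $z=z_{\lambda,\xi,\gamma}$ with $|\gamma|=1$ are the standard
bubbles. They form a manifold $\cm\subset\msd$ and satisfy
\[
 Dz=N(z),\qquad |z|=(mK)^{(m-1)/2},\qquad
 \frac1{2m}\int|z|^p=E_0,\qquad
 \lambda|\partial_\lambda z|+\lambda|\partial_\xi z|\leq C|z| .
\]
Like \cite{WX}, we use their nondegeneracy.

\begin{Prop}[{Isobe \cite[Sections~5 and~6]{Isobe}}]\label{prop:nondeg}
For $z\in\cm$, the symmetric operator $L_z=D-N'(z):\msd\to\msd^*$ is
Fredholm of index zero, and its kernel is $T_z\cm$.
\end{Prop}

Write $\rr(w)=N(z+w)-N(z)-N'(z)w$. Pointwise,
\begin{equation}\label{taylor}
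 |\rr(w)|\leq C|w|^{(m+1)/(m-1)},\qquad |z|\,|\rr(w)|\leq CK|w|^2 .
\end{equation}
The first bound is the H\"older continuity of $N'$. It implies the second
where $|w|\geq|z|/2$, and Taylor's formula gives the second elsewhere.
Now let $A:\msd\to\msd^*$ be bounded and symmetric, let $u=z+w\in\msd$, and
let $Z\in T_z\cm$ satisfy $|Z|\leq C|z|$. Since $L_zZ=0$ and $\|K\|_m$ is a
constant, \eqref{taylor} and H\"older's inequality give
\begin{equation}\label{test}
 \inp{(D+A)u-N(u)}{Z}=\inp{Az}{Z}+\inp{w}{AZ}+O(\|w\|^2).
\end{equation}
We use this identity both to construct solutions and to exclude them.

\section{A symmetric ansatz for the spinorial Yamabe equation}
\label{sec:ansatz}

\subsection{The metric and the spinors}

Let $m\geq20$. Write $x=(x',x'',x_m)\in\R^4\times\R^{m-5}\times\R$ and
$\rho=|x'|$. A function is called \textit{invariant} if it is invariant
under $O(4)\times O(m-5)$. Identify $e_1,\dots,e_4$ with the quaternions
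$1,\mathbf i,\mathbf j,\mathbf k$. Let $J_1,J_2,J_3$ be left
multiplication by $\mathbf i,\mathbf j,\mathbf k$, extended by zero to
$\R^m$, and set
\begin{equation}\label{WH}
\begin{aligned}
 W_{ikjl}&=(J_1)_{ik}(J_1)_{jl}-(J_2)_{ik}(J_2)_{jl},\\
 H(x)&=\Bigl(\sum_{k,l}W_{ikjl}x_kx_l\Bigr)_{i,j}
      =J_1x\otimes J_1x-J_2x\otimes J_2x .
\end{aligned}
\end{equation}
The two-forms $\varpi_a$ with matrices $J_a$ satisfy
$\varpi_a\wedge\varpi_b=2\delta_{ab}\,dx_1\wedge\dots\wedge dx_4$. This
gives the Bianchi identity for $W$, and $J_1^2=J_2^2$ makes $W$
trace-free. Thus $W$ is a nonzero algebraic Weyl tensor.

The Hermitian involution $\Omega=e_1e_2e_3e_4$ commutes with $e_m$.
Multiplication by $e_1$ reverses the eigenvalues of both, while $e_5$
reverses only that of $e_m$. So for either sign $\sigma=\pm1$ we can fix a
unit spinor $\gamma$ with
\[
 \Omega\gamma=\sigma\gamma,\qquad e_m\gamma=i\gamma .
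\]
Put $\nu=x'/|x'|$ and $\nu''=x''/|x''|$. We call a spinor
\textit{symmetric} if, where these vectors are defined, it has the form
\begin{equation}\label{sym}
 \psi=(\alpha_0+\alpha_1\nu+\alpha_2\nu''+\alpha_3\nu\nu'')\gamma
\end{equation}
with invariant complex functions $\alpha_j$. The bubbles
$z_{\lambda,te_m,\gamma}$ are symmetric.

The four summands in \eqref{sym} lie in the four joint eigenspaces of
$\Omega$ and $e_m$. Hence the inner product of two symmetric spinors is
invariant, and the class is preserved by $N$ and by $N'(z)$ for symmetric
$z$. It is also preserved by $\nu\Omega$. The last three summands are odd
in $x'$ or in $x''$, so a continuous symmetric spinor takes values in
$\C\gamma$ on the axis $\R e_m$.

The class is preserved by $G$ as well. To see this, let
$O(4)\times O(m-5)$ act on the real Clifford algebra by automorphisms, and
let $a$ be an equivariant function with values in that algebra. Then $a(x)$
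is fixed by the reflections in $m-3$ orthogonal directions perpendicular
to $\nu,\nu'',e_m$. It therefore lies in the subalgebra generated by these
three vectors. So the symmetric spinors are exactly the spinors $a\gamma$
with $a$ equivariant, and $|a|=|a\gamma|$. Convolution with $x/|x|^m$
preserves equivariance, which proves the claim.

\begin{Lem}\label{lem:exact}
Let $h=\chi H$ with $\chi$ smooth and invariant. Put $s=\frac12\chi\rho^2$ and
\begin{equation}\label{V}
 q=(\cosh s-1)-\sigma(\cosh2s-\cosh s)=\frac{1-3\sigma}2s^2+O(s^4),
 \qquad V=-\sigma\,\frac q\rho\,\nu\Omega .
\end{equation}
Then $V$ is smooth and Hermitian, $|V\psi|=\rho^{-1}|q||\psi|$, and
$A_h\psi=V\psi$ for every smooth symmetric spinor $\psi$. For
$z=z_{\lambda,te_m,\gamma}$ we have
\begin{equation}\label{Vzz}
 (Vz,z)=2m^{m-1}q\,K_{\lambda,te_m}^m .
\end{equation}
\end{Lem}

\begin{proof}
The properties of $V$ hold because $q/\rho^2$ is smooth and $\nu\Omega$ is
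a Hermitian isometry. By continuity it suffices to compute where
$x',x''\neq0$. Use the orthonormal frame $\nu,v_1,v_2,v_3,e_5,\dots,e_m$
with $v_a=J_a\nu$. It is constant in the directions $\nu,e_5,\dots,e_m$, and
\[
 \partial_{v_a}\nu=\frac{v_a}\rho,\qquad
 \partial_{v_a}v_b=\frac{J_bJ_a\nu}\rho,\qquad
 \diver v_a=0,\qquad v_1v_2v_3=-\nu\Omega .
\]
Invariant functions are constant along each $v_a$. Moreover
\[
 B=I+\sum_a(\beta_a-1)\,v_a\otimes v_a,\qquad
 (\beta_1,\beta_2,\beta_3)=(e^{-s},e^s,1),
\]
so that $\diver B=-\sum_a(\beta_a-1)\nu/\rho$.

Write \eqref{sym} as $\psi=\psi_0+\nu\psi_1$, where
$\psi_0=(\alpha_0+\alpha_2\nu'')\gamma$ and
$\psi_1=(\alpha_1+\alpha_3\nu'')\gamma$. Then
$v_a\partial_{v_a}\psi=-\psi_1/\rho$ for each $a$, and
$\sigma\nu\Omega\psi=\nu\psi_0+\psi_1$. The first two terms of
\eqref{Ah} thus give
\[
 \sum_a\frac{\beta_a-1}{\rho}\Bigl(-\psi_1-\frac12\nu\psi\Bigr)
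 =-\sum_a\frac{\beta_a-1}{2\rho}(\nu\psi_0+\psi_1)
 =-\sigma\,\frac{\cosh s-1}{\rho}\,\nu\Omega\psi .
\]
If $v,v'$ are distinct frame vectors with eigenvalues $\beta,\beta'$, then
$((\partial B)v,v')=(\beta-\beta')(\partial v,v')$. Hence only the
permutations of $v_1,v_2,v_3$ contribute to $\Theta$. For each of them
$(\partial_{v_a}v_b,v_c)\,v_av_bv_c=\nu\Omega/\rho$, since $J_2J_1=-J_3$.
Using $\beta_1\beta_2\beta_3=1$, we obtain
\[
 \Theta=\frac{\nu\Omega}{4\rho}\sum_{(a,b,c)}
 \beta_a(\beta_b-\beta_c)(\beta_c^{-1}-1)
 =\frac{\nu\Omega}{2\rho}\sum_a(\beta_a^{-2}-\beta_a)
 =\frac{\cosh2s-\cosh s}{\rho}\,\nu\Omega .
\]
Adding the two contributions gives $A_h\psi=V\psi$. Finally,
$(V\psi,\psi)=-2q\rho^{-1}(\psi_0,\psi_1)$, and for the bubble
$(\psi_0,\psi_1)=-\rho\,m^{m-1}K^m$. This is \eqref{Vzz}.
\end{proof}

\subsection{Reduction to two parameters}

For $\lambda>0$ and $t\in\R$, write $z=z_{\lambda,te_m,\gamma}$ and
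\begin{equation}\label{Psi}
 \Psi(\lambda,t)=\frac12\inp{Vz}{z}
 =m^{m-1}\int_{\R^m}q\,K_{\lambda,te_m}^m\,dx .
\end{equation}

\begin{Prop}\label{prop:reduction}
There are $\epsilon_0,C>0$, depending only on $m$, with the following
property. Let $\chi$ be supported in the unit ball and
$\sup|V|\leq\epsilon_0$. Then there are a continuous map
$\cb:(0,\infty)\times\R\to\R^2$ and, for each $(\lambda,t)$, a continuous
symmetric spinor $u\in\msd$ such that
\begin{itemize}
\item[$(1)$] $|u-z|\leq\frac12|z|$ pointwise, and $\|u-z\|\leq C\|Vz\|_{p'}$;
\item[$(2)$] $|\cb-\lambda\nabla\Psi|\leq C\|Vz\|_{p'}^2$;
\item[$(3)$] if $\cb(\lambda,t)=0$, then $u$ is a smooth solution of
\eqref{SY} for $g=e^{\chi H}$, and its energy differs from
$E_0+\Psi(\lambda,t)$ by at most $C\|Vz\|_{p'}^2$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $Y$ be the space of symmetric spinors in $L^p$. Let $X\subset Y$ be
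the Banach space of continuous symmetric spinors with
$\|w\|_X=\sup|w|/|z|<\infty$.

\smallskip\noindent
\textit{Step 1. Linear estimates.}\quad
The triangle inequality gives
\[
 \frac{|z(y)|}{|z(x)|\,|x-y|^{m-1}}
 \leq\Bigl(\frac1{|x-y|}+\frac1{|y-te_m|}\Bigr)^{m-1}.
\]
Hence, if $v$ is symmetric and $|v|\leq\mu|w|$ with $\mu=K$ or $\mu=|V|$, then
\begin{equation}\label{Gbound}
 \|Gv\|_X\leq C\|w\|_X\,\sup_x\int\frac{\mu(y)\,dy}{|x-y|^{m-1}},\qquad
 \|Gv\|_p\leq C\|w\|_p\,\|\mu\|_m .
\end{equation}
For $\mu=K$ the two factors involving $\mu$ are finite, and they are
independent of $(\lambda,t)$ by scaling. For $\mu=|V|$ they are at most
$C\epsilon_0$.

The operator $S=GN'(z)$ is compact on both $X$ and $Y$. Indeed, rescale to
$(\lambda,t)=(1,0)$ and pass to the round sphere. The two norms become
multiples of those of $L^\infty(S^m)$ and $L^p(S^m)$. The operator $S$
becomes a bounded multiplication followed by the inverse Dirac operator,
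which maps $L^r$ to $W^{1,r}$ for $1<r<\infty$.

We claim that the kernel of $I-S$ in $Y$ is the real span $T$ of
\[
 Z_1=\lambda\partial_\lambda z,\qquad Z_2=\lambda\partial_tz,\qquad iz .
\]
An element of the kernel lies in $G(L^{p'})\subset\msd$. By
Proposition~\ref{prop:nondeg} it has the form
$w=c_0\partial_\lambda z+\sum c_j\partial_{\xi_j}z+z_{\lambda,te_m,\gamma'}$
with $(\gamma',\gamma)=0$. The function
$2(w,z)=c_0\partial_\lambda|z|^2+\sum c_j\partial_{\xi_j}|z|^2$ is
invariant, so $c_1=\dots=c_{m-1}=0$. Then $z_{\lambda,te_m,\gamma'}$ is
symmetric. Its value at $te_m$ shows that $\gamma'\in\C\gamma$, hence
$\gamma'\in i\R\gamma$, as claimed.

The inner product $[v,w]=\inp{N'(z)v}{w}$ is continuous on $Y$, and $S$ is
symmetric for it. Let $\Pi$ be the corresponding orthogonal projection onto
$T$, and put $M=I-S+\Pi$. Since $\Pi M=\Pi$, the operator $M$ is injective.
By the Fredholm alternative it is invertible on $X$ and on $Y$. By scaling,
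the norms of $M^{-1}$ do not depend on $(\lambda,t)$.

\smallskip\noindent
\textit{Step 2. The fixed point.}\quad
Consider the equation
\begin{equation}\label{fixed}
 w=M^{-1}G\bigl(\rr(w)-V(z+w)\bigr)
\end{equation}
in the ball $\|w\|_X\leq\theta\leq\frac12$. There
$|\rr(w_1)-\rr(w_2)|\leq C\theta K|w_1-w_2|$. By \eqref{Gbound}, the
right-hand side of \eqref{fixed} has Lipschitz constant
$C(\theta+\epsilon_0)$ in both norms. At $w=0$ its $X$ norm is at most
$C\epsilon_0$ and its $L^p$ norm is at most $C\|Vz\|_{p'}$. Choose first
$\theta$ and then $\epsilon_0$ small. We obtain a unique fixed point, with
\[
 \|w\|_X\leq C\epsilon_0<\theta,\qquad \|w\|_p\leq C\|Vz\|_{p'} .
\]
The space $X$ is the same for all $(\lambda,t)$, and its norm and the
contraction depend continuously on these parameters. Hence so does $w$.

Put $u=z+w$. Applying $DM$ to \eqref{fixed} gives
\begin{equation}\label{projected}
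 (D+V)u-N(u)=-N'(z)\Pi w .
\end{equation}
In particular $\|w\|\leq C\|Dw\|_{p'}\leq C\|w\|_p+C\|Vz\|_{p'}$, which
completes (1).

\smallskip\noindent
\textit{Step 3. The remaining equations.}\quad
For $j=1,2$ let $\cb_j=-[\Pi w,Z_j]$ be the pairing of \eqref{projected}
with $Z_j$. Since $|VZ_j|\leq C|Vz|$, assertion (2) is \eqref{test} with $A=V$.

As $D+V$ is Hermitian, the left-hand side of \eqref{projected} pairs to
zero with $iu$. Thus, if $\cb=0$, then $\Pi w$ is orthogonal to $Z_1$,
$Z_2$ and $\Pi(iu)=iz+\Pi(iw)$. These span $T$ when $\epsilon_0$ is small,
so $\Pi w=0$ and $(D+V)u=N(u)$. Since $u$ is continuous and has no zeros,
elliptic regularity makes it smooth. By Lemma~\ref{lem:exact} it solves
\eqref{SY}. Its energy equals
$\frac12\inp{(D+V)u}{u}-\frac1p\int|u|^p$. Expanding this at $z$ and using
$Dz=N(z)$ gives $E_0+\Psi+\inp{Vz}{w}+O(\|w\|^2)$, which proves (3).
\end{proof}

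\section{Noncompactness on tori}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Give $\R^m/2\pi\mathbb Z^m$ the flat metric $g$ and the trivial spin
structure. If $\gamma_0$ is a constant unit spinor with
$ie_1\gamma_0=\gamma_0$, then $j^{(m-1)/2}e^{ijx_1}\gamma_0$ solves
\eqref{SY} for each integer $j\geq1$. Let
$v=\sum_{l=1}^k(1-\cos x_l)$, with $v=0$ for $k=0$. The corresponding
solutions for $e^{2v}g$ have length $(je^{-v})^{(m-1)/2}$. They form a
blow-up sequence without zeros, and $\co_j=\{x_1=\dots=x_k=0\}$.
\end{proof}

\section{Noncompactness on the sphere}\label{sec:sphere}

\subsection{The radial polynomial and a saddle point}

For a nonzero real polynomial $f$ of degree $d$ with $m>4d+4$, set
\begin{equation}\label{P}
 P_f(\ell)=\int_0^\infty r^{m+3}f(r^2)^2
 \Bigl(\frac{\ell}{\ell^2+r^2}\Bigr)^m dr .
\end{equation}
The substitution $r\mapsto\ell r$ shows that $P_f$ is a polynomial of
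degree $4d+4$. It is positive for $\ell>0$. The next lemma, which follows
\cite[Section~5.6]{WX}, is the source of the number $20$.

\begin{Lem}\label{lem:radial}
If $m\leq19$, then $P_f'>0$ on $(0,\infty)$ for every such $f$. If
$m\geq20$, there is $f$ of degree at most $3$ with $f(0)\neq0$ and
$P_f'(1)<0$.
\end{Lem}

\begin{proof}
Since $P_f(c\ell)=c^4P_{f(c^2\cdot)}(\ell)$, it suffices to study the
quadratic form $f\mapsto P_f'(1)$ on polynomials of degree at most $d$. Put
$x=(r^2-1)/(r^2+1)$ and $\phi(x)=(1-x)^df(r^2)$. Then $\phi$ also ranges
over all polynomials of degree at most $d$, and
\[
 P_f'(1)=\frac m{2^m}\int_{-1}^1x\,\phi(x)^2(1-x)^\alpha(1+x)^\beta\,dx,
 \qquad \alpha=\frac m2-2d-3>-1,\quad\beta=\frac m2+1 .
\]
By Gauss quadrature (see \cite[Section~3.4]{Szego}), the integral equals
$\sum_{j=0}^d\mu_jx_j\phi(x_j)^2$. Here $\mu_j>0$, and the $x_j$ are the
zeros of the Jacobi polynomial $\mathcal J$ of degree $d+1$ with
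parameters $\alpha,\beta$. So the determinant of the form has the sign of
$\prod x_j$, which is that of $(-2)^{d+1}\mathcal J(0)$. By
\cite[(4.3.2)]{Szego}, the last number is the coefficient $c_{d+1}$ in
\[
 (1-y)^{m/2-d-2}(1+y)^{m/2+d+2}=\sum_{j\geq0}c_jy^j .
\]
Logarithmic differentiation gives
$(j+1)c_{j+1}=(2d+4)c_j-(m-j+1)c_{j-1}$, with $c_0=1$ and $c_{-1}=0$. For
$d=0,1,2,3$ the values of $c_{d+1}$ are therefore
\[
 4,\qquad \frac{36-m}2,\qquad 4(22-m),\qquad \frac{m^2-202m+3600}{8}.
\]
If $m\leq19$, then $d\leq3$ and all four numbers are positive. The form is
then positive definite by Sylvester's criterion. The fourth number is
negative for $20\leq m\leq22$, and the third for $m\geq23$. In these cases
the form is negative on a nonempty open set, which contains some $f$ with
$f(0)\neq0$.
\end{proof}

For the rest of this section, fix $m\geq20$ and such a polynomial $f$. The
limit of the rescaled functions \eqref{Psi} will be a multiple of
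\[
 F(\ell,\tau)=\int_{\R^m}|y'|^4f(|y|^2)^2K_{\ell,\tau e_m}(y)^m\,dy>0 .
\]

\begin{Lem}\label{lem:saddle}
There is a rectangle $Q=[\ell_-,\ell_+]\times[-\tau_0,\tau_0]$ with
$\ell_->0$ on which
\begin{equation}\label{signs}
 F_\ell(\ell_-,\tau)<0<F_\ell(\ell_+,\tau),\qquad
 \tau F_\tau(\ell,\tau)<0\quad\text{for }\tau\neq0,
\end{equation}
and which contains exactly one critical point $(\ell_*,0)$ of $F$.
\end{Lem}

\begin{proof}
The function $F(\cdot,0)$ is a positive multiple of the polynomial $P_f$,
which decreases at $1$ and tends to $+\infty$. So it has a local minimum
$\ell_*>1$. There its derivative has an isolated zero and changes sign
from negative to positive.

In polar coordinates for $y'$, the weight $|y'|^4$ turns the measure of
$\R^4$ into a multiple of that of $\R^8$. Hence, for a constant $c>0$,
\[
 F(\ell,\tau)=c\int_{\R^{m+4}}f(|y|^2)^2K_{\ell,\xi}(y)^m\,dy,
 \qquad \xi\in\R^{m+4},\quad|\xi|=|\tau| .
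\]
The hyperbolic Laplacian of the half-space $(0,\infty)\times\R^{m+4}$ is
$\ell^2(\partial_\ell^2+\Delta_\xi)-(m+3)\ell\partial_\ell$, and it
multiplies $\ell^m$ by $-4m$. For fixed $y$, the function
$K_{\ell,\xi}(y)$ is the pull-back of $\ell$ by the inversion at $(0,y)$,
which is a hyperbolic isometry. So $K^m$ satisfies the same eigenvalue
equation. We may differentiate under the integral, since $m>16$ and the
derivatives of $K^m$ are locally uniformly $O(K^m)$. As the integral is
radial in $\xi$, we find
\[
 \ell^2\bigl(F_{\ell\ell}+(m+4)F_{\tau\tau}\bigr)-(m+3)\ell F_\ell=-4mF<0
 \qquad\text{at }\tau=0 .
\]
At $(\ell_*,0)$ we have $F_\ell=0$ and $F_{\ell\ell}\geq0$. It follows
that $F_{\tau\tau}(\ell_*,0)<0$. Since $F$ is even in $\tau$, it suffices
to take $\ell_-<\ell_*<\ell_+$ close together and then $\tau_0$ small.
\end{proof}

\subsection{Two blow-up sequences for one smooth metric}

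Put
\[
 b_n=2^{-n^2},\qquad x_n=2^{-n}e_m,\qquad r_n=2^{-n-2},\qquad
 \delta_n=b_n^9,\qquad R_n=r_n/b_n .
\]
The closed balls of radius $r_n$ about the points $x_n$ are disjoint. With
$H$ as in \eqref{WH}, define
\begin{equation}\label{metric}
 g=e^{\chi H},\qquad
 \chi(x)=\sum_{n\geq n_0}b_n^7\,\eta\Bigl(\frac{|x-x_n|}{r_n}\Bigr)
 f\Bigl(\frac{|x-x_n|^2}{b_n^2}\Bigr).
\end{equation}
As $\deg f\leq3$, the $n$-th term has $C^k$ norm at most
$C_kb_nr_n^{-k}$, which is summable for every $k$. So $\chi$ is smooth,
invariant and supported in the unit ball. We take $n_0$ large, so that
$\|\chi\|_{C^1}$ is small and Proposition~\ref{prop:reduction} applies for
both signs $\sigma$.

The metric $g^*=4(1+|x|^2)^{-2}g$ is round outside the unit ball and
extends smoothly to $S^m$. Since $H$ depends only on $x'$, near $x_n$ we have
\[
 g=I+b_n^7f(0)H(x-x_n)+O(|x-x_n|^4).
\]
The curvature tensor of $g$ at $x_n$ is thus a nonzero multiple of the
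Weyl tensor $W$. Hence $g^*$ is not locally conformally flat, and the
following result contains Theorem~\ref{main}~(2).

\begin{Thm}\label{thm:sphere}
For $\sigma=\pm1$ and all large $n$, equation \eqref{SY} on $(S^m,g^*)$
has a smooth solution $\psi_n$ without zeros, whose length has exactly one
maximum point. These solutions form a blow-up sequence. Their counterparts
for $g$, rescaled by $x=x_n+b_ny$, converge to $z_{\ell_*,0,\gamma}$ in
$\msd$. Their energies are
\begin{equation}\label{energy}
 E_0+\bigl(c_\sigma F(\ell_*,0)+o(1)\bigr)\delta_n^2,\qquad
 c_\sigma=\frac{1-3\sigma}8\,m^{m-1}.
\end{equation}
\end{Thm}

\begin{proof}
\textit{Step 1. Construction of the solutions.}\quad
For $(\ell,\tau)\in Q$, let $z$ be the bubble with spinor $\gamma$, scale
$\lambda=b_n\ell$ and center $x_n+b_n\tau e_m$. For large $n$ and
$|x-x_n|\geq r_n$,
\begin{equation}\label{exterior}
 |z|+|\nabla z|\leq C\varepsilon_n,\qquad
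 \varepsilon_n:=b_n^{(m-1)/2}r_n^{-m}
 \leq\delta_n\,b_n^{1/2}r_n^{-m}=o(\delta_n).
\end{equation}
The same bound holds for $\lambda\partial_\lambda z$ and
$\lambda\partial_\xi z$. So the other terms of \eqref{metric} contribute
$o(\delta_n)$ to $\|Vz\|_{p'}$, and $o(\delta_n^2)$ to $\Psi$ and
$\lambda\nabla\Psi$.

On the $n$-th ball we use the coordinate $y$, so that $|y|\leq R_n$. There
\[
 s=\frac12\delta_n\,\eta(|y|/R_n)f(|y|^2)|y'|^2,\qquad
 |s|\leq C\delta_nR_n^8\leq Cb_n .
\]
The rescaled potential has norm $|q|/|y'|\leq C\delta_n^2(1+|y|)^{15}$.
Hence the rescaled $|Vz|$ is at most $Cb_n\delta_n(1+|y|)^{8-m}$, and this
weight is in $L^{p'}$ because $m>17$. Thus $\|Vz\|_{p'}=o(\delta_n)$
uniformly on $Q$. By \eqref{V}, we also have
$\delta_n^{-2}|q|\leq C(1+|y|)^{16}$ and
$\delta_n^{-2}q\to\frac18(1-3\sigma)|y'|^4f(|y|^2)^2$ pointwise.
Dominated convergence in \eqref{Psi} and
Proposition~\ref{prop:reduction}~(2) now give
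\[
 \delta_n^{-2}\Psi\to c_\sigma F,\qquad
 \delta_n^{-2}\cb\to c_\sigma\,\ell\,\nabla F
 \qquad\text{uniformly for }(\ell,\tau)\in Q .
\]
By \eqref{signs}, for large $n$ each component of $\cb$ has opposite signs
on the corresponding pair of opposite sides of $Q$. The Poincar\'e--Miranda
theorem \cite{Miranda} therefore gives a zero of $\cb$ in $Q$. These zeros
tend to $(\ell_*,0)$, the only zero of $\nabla F$ in $Q$.

Proposition~\ref{prop:reduction} yields smooth solutions $u_n$ for $g$
with energy \eqref{energy} and
\begin{equation}\label{twosided}
 \tfrac12|z|\leq|u_n|\leq\tfrac32|z| .
\end{equation}
The rescaled spinors $\tilde u_n(y)=b_n^{(m-1)/2}u_n(x_n+b_ny)$ converge in
$\msd$ to $z_*=z_{\ell_*,0,\gamma}$.

\smallskip\noindent
\textit{Step 2. Passage to the sphere.}\quad
The spinor $\psi_n=\bigl(\frac12(1+|x|^2)\bigr)^{(m-1)/2}u_n$ solves
\eqref{SY} for $g^*$ away from the pole $x=\infty$. By \eqref{twosided},
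its length lies between two positive constants. So it is a bounded weak
solution on $S^m$. By elliptic regularity it is continuous, hence has no
zeros, and hence is smooth.

\smallskip\noindent
\textit{Step 3. The maximum point.}\quad
On compact sets, the lengths $|\tilde u_n|$ are bounded above and away
from zero, and the rescaled potentials tend to zero smoothly. Interior
elliptic estimates give $\tilde u_n\to z_*$ in $C^2_{\mathrm{loc}}$.
Therefore the functions
\[
 (2b_n)^{(m-1)/2}|\psi_n|=(1+|x_n+b_ny|^2)^{(m-1)/2}|\tilde u_n(y)|
\]
converge to $|z_*|$ in $C^2_{\mathrm{loc}}$. In particular
$\max|\psi_n|\to\infty$. By \eqref{twosided} these functions are at most
$C\bigl(b_n+(1+|y|)^{-1}\bigr)^{m-1}$, so their maximum points stay in a
fixed ball. The limit $|z_*|$ has its only maximum at $y=0$, with negative
definite Hessian. For large $n$ all maximum points thus lie in a small
ball on which the function is strictly concave. So there is only one.
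\end{proof}

\section{The dimension threshold}\label{sec:threshold}

\subsection{Centered radial single-bubble sequences}

Now let $W$ be any algebraic Weyl tensor on $\R^m$, and put
$H_{ij}(y)=\sum W_{ikjl}y_ky_l$. The symmetries of $W$ give
\begin{equation}\label{Hid}
 \tr H=0,\qquad H(y)y=0,\qquad \diver H=0,\qquad \Delta H=0 .
\end{equation}
Set $|W|^2=\sum(W_{ijkl}+W_{ilkj})^2$ and
$\omega_{kl}=\sum_{i<j}W_{klij}\,dy_i\wedge dy_j$. As in
\cite[Sections~5.4 and~6.2]{WX}, define a Hermitian endomorphism of $\mbs$ by
\begin{equation}\label{AW}
 \msa_W=\frac1{18}|W|^2-\sum_{k,l}\omega_{kl}\wedge\omega_{kl}.
\end{equation}
Let $C_0$ be the least constant such that $\|w\|\leq C_0\|L_zw\|_*$
whenever $z\in\cm$ and $w\perp T_z\cm$ in $\msd$. It is finite by
Proposition~\ref{prop:nondeg}, scaling, and compactness of the set of unit
spinors.

\begin{Def}[{\cite[Section~6.1]{WX}}]\label{def:class}
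Suppose that $\ker\msa_W=\{0\}$, and let $f$ be a nonzero real polynomial
of degree $d$ with $m>4d+4$. Let
\[
 h_n(y)=\delta_n\eta(|y|/R_n)f(|y|^2)H(y),\qquad
 \delta_n>0,\quad R_n\to\infty,\quad\delta_nR_n^{2d+2}\to0 .
\]
Let $g_n$ be metrics of determinant one on $\R^m$, and write
$D_{g_n}=D+A_n+A_{*,n}$ with $A_n=A_{h_n}$. Weak solutions $u_n\in\msd$ of
\eqref{SY} for $g_n$ form a \textit{centered radial single-bubble
sequence} if the following conditions hold.
\begin{itemize}
\item[(a)] $u_n=z_n+w_n$, where $z_n=z_{\ell_n,\zeta_n,\gamma_n}\in\cm$,
$w_n\perp T_{z_n}\cm$, $\|w_n\|\to0$, $\zeta_n\to0$ and
$\ell_n\to\ell_*\in(0,\infty)$.
\item[(b)] $C_0\|A_n+A_{*,n}\|_{\msd\to\msd^*}\leq\frac12$ for large $n$.
\item[(c)] $\|A_{*,n}Z\|_*=o(\delta_n)$ and
$\inp{A_{*,n}z_n}{Z}=o(\delta_n^2)$, uniformly for $Z$ of norm one in the
real span of $\partial_\ell z_n$ and all $z_{\ell_n,\zeta_n,\gamma'}$ with
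$\gamma'\in\mbs$.
\end{itemize}
Solutions on a manifold form such a sequence if they take this form after
a conformal change and rescaling.
\end{Def}

\subsection{The angular integral}

Let $\vartheta_k=\sum_jH_{jk}\,dy_j$ and
$\Lambda=\sum_kd\vartheta_k\wedge\vartheta_k$. The endomorphism $\msa_W$
enters through the following identity.

\begin{Lem}\label{lem:angular}
$\displaystyle\int_{S^{m-1}}(\tr H^2-y\wedge\Lambda)
=\frac{9\,|S^{m-1}|}{m(m+2)}\,\msa_W$.
\end{Lem}

\begin{proof}
As $H$ is harmonic and homogeneous of degree two, the divergence theorem
turns the left-hand side into the integral of
$\frac12|\nabla H|^2-d\Lambda$ over the unit ball. We have
$\partial_kH_{ij}=\sum_l(W_{ikjl}+W_{iljk})y_l$, and the Bianchi identity
gives $d\vartheta_k=-3\sum_ly_l\,\omega_{kl}$. It remains to use
$d\Lambda=\sum d\vartheta_k\wedge d\vartheta_k$ and
$\int_{|y|<1}y_ky_l\,dy=\delta_{kl}|S^{m-1}|/(m(m+2))$.
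\end{proof}

\subsection{Proof of Theorem~\ref{main}~(3)}

In the first two steps we take a sequence as in
Definition~\ref{def:class} and show that $m\geq20$.

\medskip\noindent
\textit{Step 1. Testing the equation.}\quad
On its support, $h_n$ satisfies
\begin{equation}\label{hbound}
 |h_n|+(1+|y|)|\nabla h_n|\leq C\delta_n(1+|y|)^{2d+2}=o(1),
 \qquad 2d+2\leq\frac{m-1}2 .
\end{equation}
The first three identities in \eqref{Hid} also hold for $h_n$. Let $Z$ be
$\partial_\ell z_n$, or $z_{\ell_n,\zeta_n,\gamma'}$ with $|\gamma'|=1$.
Then $|\nabla^jZ|\leq C(1+|y|)^{1-m-j}$ for $j\leq2$, and \eqref{Ah} gives
\[
 A_nZ=-\frac12\sum_{i,j}(h_n)_{ij}e_i\partial_jZ
 +O\bigl(|h_n|^2|\nabla Z|+|h_n||\nabla h_n||Z|\bigr).
\]
The sum vanishes if $\zeta_n=0$, because $h_ny=0$ and $\tr h_n=0$. By the
mean value theorem it is at most $C\delta_n|\zeta_n|(1+|y|)^{-(m+3)/2}$, so
its $L^{p'}$ norm is $O(\delta_n|\zeta_n|)$. The remainder is at most
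$C\delta_n^2(1+|y|)^{2d+2-(m+1)/2}$ and is supported in $|y|\leq R_n$, so
its $L^{p'}$ norm is $O(\delta_n^2R_n^{2d+2})$. Hence
$\|A_nZ\|_*=o(\delta_n)$.

The equation for $u_n$ reads
$L_{z_n}w_n=\rr(w_n)-(A_n+A_{*,n})(z_n+w_n)$. By (a), (b), (c) and
\eqref{taylor},
\[
 \|w_n\|\leq o(\|w_n\|)+\tfrac12\|w_n\|+o(\delta_n),
\]
so $\|w_n\|=o(\delta_n)$. Now \eqref{test} and (c) give
\begin{equation}\label{stationary}
 \inp{A_nz_n}{Z}=o(\delta_n^2)
\end{equation}
for $Z=\partial_\ell z_n$, and uniformly for
$Z=z_{\ell_n,\zeta_n,\gamma'}$ with $|\gamma'|=1$ and $(\gamma',\gamma_n)=0$.

\medskip\noindent
\textit{Step 2. The limit, and exclusion for $m\leq19$.}\quad
Put $\Phi_n(\ell,\zeta,\gamma)=\delta_n^{-2}\inp{A_nz}{z}$ for
$z=z_{\ell,\zeta,\gamma}$ and $|\gamma|=1$. By \eqref{stationary}, its
derivatives in $\ell$ and $\gamma$ at $(\ell_n,\zeta_n,\gamma_n)$ tend to
zero. Let $B$ and $\Theta$ correspond to $h_n$. Since vectors act
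skew-symmetrically and $\sum B_{ij}e_ie_j=-\tr B$, formula \eqref{Ah} gives
\[
 \Phi_n=\delta_n^{-2}\int_{\R^m}
 \Bigl(m^{m-1}(\tr B-m)K_{\ell,\zeta}^m+(\Theta z,z)\Bigr)dy .
\]
By \eqref{Ah}, \eqref{hbound} and $\tr h_n=0$,
\begin{equation}\label{dominate}
 |\tr B-m|+(1+|y|)|\Theta|\leq C\delta_n^2(1+|y|)^{4d+4}.
\end{equation}
So the $\zeta$-derivative of the integrand is at most
$C\delta_n^2(1+|y|)^{4d+4-2m}$, also after one derivative in $\ell$ or
$\gamma$. This weight is integrable. Replacing $\zeta_n$ by $0$ therefore
changes the derivatives of $\Phi_n$ in $\ell$ and $\gamma$ by $O(|\zeta_n|)$.

For $\zeta=0$ we have
$(\Theta z,z)=m^{m-1}\ell^{-1}K^m\bigl((\ell+y)\Theta(\ell-y)\gamma,\gamma\bigr)$.
The three-form $\Theta$ is odd in $y$, so only
$\ell(y\Theta-\Theta y)=2\ell\,y\wedge\Theta$ survives integration. Thus
\[
 \Phi_n(\ell,0,\gamma)=m^{m-1}\int_{\R^m}\delta_n^{-2}
 \bigl((\tr B-m+2y\wedge\Theta)\gamma,\gamma\bigr)K_{\ell,0}^m\,dy .
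\]
With $f=f(|y|^2)$, we have pointwise
\[
 \delta_n^{-2}(\tr B-m)\to\frac18f^2\tr H^2,\qquad
 \delta_n^{-2}\Theta\to-\frac1{16}\sum_kd(f\vartheta_k)\wedge f\vartheta_k
 =-\frac1{16}f^2\Lambda .
\]
By \eqref{dominate}, dominated convergence and Lemma~\ref{lem:angular},
$\Phi_n(\ell,0,\gamma)$ converges in $C^1_{\mathrm{loc}}$ to a positive
multiple of $P_f(\ell)(\msa_W\gamma,\gamma)$.

Along a subsequence $\gamma_n\to\gamma_*$, and $(\ell_*,\gamma_*)$ is a
critical point of this limit. As $P_f>0$, the spinor $\gamma_*$ is an
eigenvector of $\msa_W$. Its eigenvalue is nonzero by assumption, so
$P_f'(\ell_*)=0$. Lemma~\ref{lem:radial} then forces $m\geq20$.

\medskip\noindent
\textit{Step 3. The sequences of Theorem~\ref{thm:sphere} belong to the
class.}\quad
For the tensor \eqref{WH} we have $|W|^2=3\sum W_{ijkl}^2=96$ and
$\sum\omega_{kl}\wedge\omega_{kl}
=4\varpi_1\wedge\varpi_1+4\varpi_2\wedge\varpi_2=16\,\Omega$. Hence
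$\msa_W=\frac{16}3(1-3\Omega)$ is invertible.

Let $g_n$ be the coefficient matrix $g(x_n+b_ny)$ of the metric
\eqref{metric}. It has determinant one and equals $e^{h_n}$ for
$|y|\leq R_n$, and $\delta_nR_n^8\to0$. Since $\tilde u_n\to z_*$ in
$\msd$, the nearest-point projection onto $\cm$ near $z_*$ gives the
decomposition (a). The operator norm is invariant under rescaling, so (b)
follows from \eqref{opnorm} when $n_0$ is large.

Finally, in the original coordinates $A_{*,n}$ is a first-order operator
with uniformly bounded coefficients, supported in
$\{|x|\leq1,\ |x-x_n|\geq r_n\}$. The bound \eqref{exterior} holds for all
unit spinors and all rescaled scales and centers in a compact set. So it
applies to $z_n$ and to the spinors $Z$ in (c). It gives
$\|A_{*,n}Z\|_*\leq C\varepsilon_n$ and
$|\inp{A_{*,n}z_n}{Z}|\leq C\varepsilon_n^2$. This proves (c) and
completes the proof of Theorem~\ref{main}. \qed

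\end{document}
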